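\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\height}{h}
\DeclareMathOperator{\Res}{Res}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Sums of $T$-numbers and Mahler classes\\ of values of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H os showed in 1962 that every real number is a sum of two Liouville numbers, and Pollington extended this to $U_m$-numbers. We settle the remaining case of Mahler's classification: every real number is a sum of two $T$-numbers. More generally, countably many smooth functions with non-vanishing derivatives always take $T$-values at a common point, and the same holds for $U_m$-values. For real analytic functions, the classes of the values can be prescribed freely, provided that functions algebraically dependent over~$\R$ receive the same class. We also obtain an uncountable real closed field whose transcendental elements are all $T$-numbers.
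\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Let $\Alg_k$ be the set of complex algebraic numbers of degree at most~$k$, and let $M(\beta)$ be the Mahler measure of an algebraic number~$\beta$. For a real transcendental~$\xi$, write $\omega_k(\xi)$ for the supremum of the~$\omega$ such that
$$
|\xi-\beta|\le M(\beta)^{-\omega}
$$
has infinitely many solutions ${\beta\in\Alg_k}$. Thus ${\omega_k-1}$ is Koksma's exponent~$w_k^*$. The number~$\xi$ is
\begin{itemize}
\item
an \textit{$S$-number} if the sequence $\omega_k(\xi)/k$ is bounded;
\item
a \textit{$T$-number} if this sequence is unbounded, but all its terms are finite;
\item
a \textit{$U_m$-number} if $m$ is the least index with ${\omega_m(\xi)=\infty}$.
\end{itemize}
This is Koksma's form of the classification of Mahler~\cite{Ma32}, as refined by LeVeque~\cite{Le53}; see \cite[Chapter~3]{Bu04}. By a \textit{class} we mean one of the sets $S,T,U_1,U_2,\ldots$ of real numbers. The class~$U_1$ consists of the Liouville numbers.

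Almost all real numbers lie in~$S$, and therefore ${S+S=\R}$. Erd\H os~\cite{Er62} proved that ${U_1+U_1=\R}$. Alnia\c cik~\cite{Al90} showed that ${U_2+U_2}$ contains every real number which is not Liouville, and Pollington~\cite{Po93} proved that ${U_m+U_m=\R}$ for all~$m$. To our knowledge, the corresponding question for~$T$ has remained open. This class is both null and meager. Even the fact that it is non-empty was established by Schmidt~\cite{Sc70} only some 35 years after Mahler's paper. Later Moran, Pearce and Pollington~\cite{MPP92} showed that it carries a measure whose Fourier transform vanishes at infinity.

To write~$\theta$ as a sum of two $T$-numbers is to find a point where both functions~$x$ and ${\theta-x}$ take values in~$T$. This leads to a wider question: given functions $f_1,f_2,\ldots$, which classes can the numbers $f_1(\xi),f_2(\xi),\ldots$ occupy simultaneously?

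The classical restriction is Mahler's theorem: two algebraically dependent transcendental numbers are both in~$S$, both in~$T$, or both in $\bigcup_mU_m$. In the opposite direction, Baire's theorem puts all the values in~$U_1$ when the functions are continuous and nowhere locally constant \cite{AS94,STW14}. Marques~\cite{MaU} determined the pairs $(U_m,U_r)$ that occur for $\xi$ and $R(\xi)$, where~$R$ is a rational function with real algebraic coefficients. In~\cite{MaI} he answered a question of Mahler by proving that a non-rational real analytic function maps some Liouville number to a number of finite irrationality exponent. These constructions do not produce $T$-numbers.

\subsection{Admissible and independent functions}

Let ${I\subseteq\R}$ be a non-empty open interval. A real function~$f$ is \textit{admissible} on~$I$ if it is defined on an open subset of~$I$ with null complement in~$I$, is of class~$C^\infty$, and~$f'$ has no zeros. Any $C^\infty$ function on~$I$ whose derivative is non-zero almost everywhere becomes admissible when its critical points are removed from the domain. This covers all non-constant real analytic functions.

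Two functions $f,g$, smooth near a point~$x$, are \textit{independent at~$x$} if the following holds: for all integers ${D_1,D_2\ge0}$ and every non-zero ${P\in\R[X,Y]}$ with ${\deg_XP\le D_1}$ and ${\deg_YP\le D_2}$, we have
\begin{equation}
\label{eindep}
\operatorname{ord}_xP(f,g)<(D_1+1)(D_2+1),
\end{equation}
where $\operatorname{ord}_x$ is the order of vanishing at~$x$. Equivalently, for all $D_1,D_2$, the Wronskian of the monomials $f^ag^b$ with ${a\le D_1}$ and ${b\le D_2}$ is non-zero at~$x$. Two admissible functions are \textit{independent} if they are independent at almost every point of~$I$.

The Wronskian of linearly independent analytic functions on an interval has only isolated zeros. Hence two non-constant real analytic functions on~$I$ are independent exactly when they are algebraically independent over~$\R$.

\subsection{Results}

We first answer the question about sums.

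\begin{theorem}
\label{thsum}
Every real number is a sum of two $T$-numbers. Every non-zero real number is a product of two $T$-numbers.
\end{theorem}

This is a special case of our main theorem.

\begin{theorem}
\label{thmain}
Let $f_1,f_2,\ldots$ be a finite or countable family of admissible functions on~$I$, and let $\CC_1,\CC_2,\ldots$ be classes. Assume that $f_i$ and~$f_j$ are independent whenever ${\CC_i\ne\CC_j}$. Then there are uncountably many ${\xi\in I}$ such that, for every~$i$, the value $f_i(\xi)$ is defined and belongs to~$\CC_i$.
\end{theorem}

When the classes are all equal, the independence hypothesis is empty. So \textit{any} countable family of admissible functions takes $T$-values at a common point, and likewise $U_m$-values for each~$m$. The latter statement extends Pollington's theorem from the pair $x$, ${\theta-x}$ to arbitrary such families. As an example with different classes, there is a $T$-number~$\xi$ such that~$e^\xi$ is a Liouville number and $e^{\xi^2}$ is an $S$-number.

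Mahler's theorem shows that some hypothesis is needed when the classes differ. Algebraic independence over~$\Q$ would not suffice. Indeed, Marques~\cite{MaII} constructed Liouville numbers~$\sigma$ such that $\sigma x^2$ maps~$U_1$ into itself, although the functions $x$ and $\sigma x^2$ satisfy no algebraic relation over~$\Q$.

Since Theorem~\ref{thmain} handles countably many functions at once, it produces whole fields inside a single class.

\begin{theorem}
\label{thfield}
For every class~$\CC$, and in particular for ${\CC=T}$, there is an uncountable real closed subfield of~$\R$ whose transcendental elements all belong to~$\CC$.
\end{theorem}

Infinite differentiability cannot be replaced in Theorem~\ref{thmain} by any finite order of smoothness.

\begin{proposition}
\label{prfinite}
For all integers ${m\ge2}$ and ${r\ge1}$ there is a $C^r$ function~$f$ on $(0,1)$, with ${f'>0}$, which maps every $U_m$-number in $(0,1)$ to a Liouville number.
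\end{proposition}

Let us describe the proof of Theorem~\ref{thmain}. As in Schmidt's work~\cite{Sc70}, the point~$\xi$ is the limit of nested intervals. At each stage one of the values $f_j(\xi)$ is placed extremely close to an algebraic number~$\alpha$. Every other value is then extremely close to $g(\alpha)$, where ${g=f_i\circ f_j^{-1}}$. So $g(\alpha)$ must stay away from algebraic numbers of small degree, up to heights which are an arbitrarily large power of the height of~$\alpha$. Measure estimates do not reach that far, and theorems of Roth type do not apply, because $g(\alpha)$ need not be algebraic.

We choose~$\alpha$ from a grid in a number field. The unsuitable points of the grid, together with their approximants, lie on one algebraic curve. Galois conjugation then shows that there are few such points, whatever the function~$g$ is. The only Diophantine tools are the box principle and Liouville's inequality.

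We do not know whether a finite order of smoothness is enough in Theorem~\ref{thmain} when all the classes are equal to~$T$.

\section{Preliminaries}

The following conventions are used throughout:
\begin{itemize}
\item
$\alpha,\beta,\gamma$ are algebraic numbers, and~$\beta$ may be non-real;
\item
$H$ is a large positive integer;
\item
constants implied by $\ll$ and $O(\cdot)$ never depend on~$H$ or~$\beta$;
\item
``measure'' of a set means Lebesgue measure.
\end{itemize}

\subsection{Heights}

We have ${\log M(\beta)=\deg\beta\cdot\height(\beta)}$, where $\height$ is the absolute logarithmic height. The minimal polynomial over~$\Z$ of ${\beta\in\Alg_k}$ has coefficients bounded by $2^kM(\beta)$. Hence $\Alg_k$ has $O_k(X^{k+1})$ elements with ${M(\beta)\le X}$, and dyadic summation gives
\begin{equation}
\label{etail}
\sum_{\beta\in\Alg_k,\ M(\beta)>X}M(\beta)^{-s}\ll_{k,s}X^{k+1-s}\qquad(X>0,\ s>k+1).
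\end{equation}

\begin{proposition}[Liouville's inequality]
\label{prli}
Let ${A\in\Z[Z,Y]}$ satisfy ${\deg_ZA\le D}$ and ${\deg_YA\le e}$, and let~$\Lambda$ be the sum of the absolute values of its coefficients. If ${z\in\Alg_d}$, ${\beta\in\Alg_k}$ and ${A(z,\beta)\ne0}$, then
\begin{equation}
\label{eli}
|A(z,\beta)|\ge\bigl(\Lambda\exp(D\height(z))\bigr)^{-dk}M(\beta)^{-de}.
\end{equation}
Distinct ${\beta,\beta'\in\Alg_k}$ satisfy
\begin{equation}
\label{esep}
|\beta-\beta'|\ge2^{-k^2}M(\beta)^{-k}M(\beta')^{-k}.
\end{equation}
\end{proposition}

Both statements follow from ${\height(A(z,\beta))\le\log\Lambda+D\height(z)+e\height(\beta)}$ and from the bound ${\log|\gamma|\ge-\deg\gamma\cdot\height(\gamma)}$, valid for ${\gamma\ne0}$; see \cite[Chapter~3]{Wa00}.

\subsection{Perturbation}

If a point avoids the algebraic numbers up to a certain height, then most nearby points avoid them at all heights, with a slightly larger exponent.

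\begin{lemma}
\label{lpert}
Let~$g$ be a $C^1$ function with non-vanishing derivative on a compact interval~$J$. Fix ${k\ge1}$, ${E\ge1}$ and ${0<c\le1}$. Suppose that ${\delta>0}$, that ${[t-\delta,t+\delta]\subseteq J}$, and that
$$
|g(t)-\beta|\ge cM(\beta)^{-E}\qquad\bigl(\beta\in\Alg_k,\ M(\beta)\le\delta^{-1/E}\bigr).
$$
Then every ${t'\in[t-\delta,t+\delta]}$ outside a set of measure $O(\delta^{1+1/E})$ satisfies
$$
|g(t')-\beta|\ge\frac c2M(\beta)^{-E-k-2}\qquad(\beta\in\Alg_k).
$$
The implied constant does not depend on~$t$ or~$\delta$.
\end{lemma}

\begin{proof}
Choose ${\kappa\ge1}$ with ${\kappa^{-1}\le|g'|\le\kappa}$ on~$J$, and put ${X:=(c/(2\kappa\delta))^{1/E}}$, so that ${X\le\delta^{-1/E}}$. If ${M(\beta)\le X}$, then
$$
|g(t')-g(t)|\le\kappa\delta\le\frac c2M(\beta)^{-E},
$$
and the required inequality holds for all~$t'$. If ${M(\beta)>X}$, it fails on a set of measure at most $2\kappa M(\beta)^{-E-k-2}$. By~\eqref{etail}, these sets have total measure ${O(X^{-E-1})=O(\delta^{1+1/E})}$.
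\end{proof}

\section{Values of a smooth function on a grid}
\label{sgrid}

In this section~$g$ is a real $C^\infty$ function near a point~$t_0$, and ${k\ge1}$ and ${W\ge2}$ are fixed integers. Given~$H$, we call a real number~$t$ \textit{$E$-bad} if some ${\beta\in\Alg_k}$ satisfies
\begin{equation}
\label{ebad}
H\le M(\beta)\le H^W,\qquad|g(t)-\beta|\le M(\beta)^{-E}.
\end{equation}
Such a~$\beta$ is a \textit{witness} for~$t$. We prove two bounds for the number of bad points in a grid. In both, the exponent~$E$ depends neither on~$W$ nor on~$g$.

\begin{theorem}
\label{thplane}
Assume that ${g'(t_0)\ne0}$. Let~$\gamma$ be a real algebraic number of degree ${d>k}$, and put ${E:=24d^2k}$. There is ${C=C(k,d,W)}$ with the following property. For every integer ${N\ge1}$ there is ${\eps>0}$ such that, if ${H>1/\eps}$ and ${|a-t_0|<\eps}$, then at most $CN$ of the $N^2$ points
$$
a+\frac{u+v\gamma}H\qquad(u,v\in\{1,\ldots,N\})
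$$
are $E$-bad.
\end{theorem}

\begin{theorem}
\label{thline}
Assume that the functions~$t$ and $g(t)$ are independent at~$t_0$, and put ${E:=48k}$. There is ${C=C(k,W)}$ with the following property. For every integer ${N\ge1}$ there is ${\eps>0}$ such that, if ${H>1/\eps}$ and ${|a-t_0|<\eps}$, then at most~$C$ of the points ${a+u/H}$, where ${u\in\{1,\ldots,N\}}$, are $E$-bad.
\end{theorem}

The base point~$a$ is an arbitrary real number near~$t_0$; it need not be algebraic.

Placing arithmetic points of a short arc on an algebraic curve is the method of Bombieri and Pila~\cite{BP89}. Wilkie~\cite{Wi15} used the box principle for this purpose, and Habegger~\cite{Ha18} treated points that are only close to the given set. Theorem~\ref{thline} is close to the counting theorem of Marques~\cite{MaI}, which concerns rational~$\beta$. Like him, we let the degree in the first variable grow with~$W$, keep the degree in the second variable bounded, and conclude by a Wronskian condition. Theorem~\ref{thplane} needs no such condition, and it is the one used for Theorem~\ref{thsum}.

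\bigskip

Both proofs use the same auxiliary polynomial. Write $P_{a,s}(V)$ for the Taylor polynomial of order~$s$ of ${g(a+V)}$ at ${V=0}$.

\begin{lemma}
\label{laux}
Let $d,q$ be positive integers, and put ${e:=2dk+1}$ and ${Q:=H^q}$. There is an integer ${D=D(k,d,q)}$ with the following property. Let~$\GG$ be a finite subset of ${\Alg_d\cap\R}$. If~$H$ is large enough and~$a$ is close enough to~$t_0$, then there is a non-zero ${A\in\Z[Z,Y]}$, with ${\deg_ZA\le D}$, ${\deg_YA\le e}$ and coefficients bounded in absolute value by~$Q^{4d}$, such that ${A(z,\beta)=0}$ whenever
\begin{equation}
\label{eclose}
z\in\GG,\qquad\beta\in\Alg_k,\qquad M(\beta)\le Q,\qquad|g(a+z/H)-\beta|\le Q^{-12d^2k}.
\end{equation}
\end{lemma}

\begin{proof}
Set
$$
B:=Q^{4d},\qquad s:=4deq,\qquad D:=e^2s-1,\qquad p(Z):=P_{a,s}(Z/H).
$$
Then ${H^s=B^e}$. The coefficients of~$p$ are $O(1)$. This estimate, and all those below, are uniform for~$a$ near~$t_0$.

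Consider the polynomials~$A$ with the stated bounds on the degrees and with coefficients in $\{0,\ldots,B\}$. There are $(B+1)^{e^2s(e+1)}$ of them. The polynomial $A(Z,p(Z))$ is described by ${D+1+es=es(e+1)}$ real coefficients, each of size $O(B)$. Divide the range of each coefficient into~$B^e$ equal intervals. This gives $B^{e^2s(e+1)}$ boxes, so two of our polynomials land in the same box. Let~$A$ be their difference. Then ${A\ne0}$, its coefficients are bounded by~$B$, and the coefficients of $A(Z,p(Z))$ are $O(B^{1-e})$.

Suppose that $z,\beta$ satisfy~\eqref{eclose}. Since ${4de\le12d^2k}$, Taylor's formula gives ${|p(z)-\beta|\ll B^{-e}}$. In particular~$\beta$ is bounded, and
$$
|A(z,\beta)|\ll|A(z,p(z))|+B|p(z)-\beta|\ll B^{1-e}=B^{-2dk}.
$$
If ${A(z,\beta)\ne0}$, then~\eqref{eli} gives ${|A(z,\beta)|\gg B^{-dk}Q^{-de}}$. Hence ${B^{dk}\ll Q^{de}}$, that is,
$$
Q^{4d^2k}\ll Q^{2d^2k+d}.
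$$
This is false for large~$H$.
\end{proof}

Choose a witness~$\beta$ for every $E$-bad point~$t$, and then an integer ${q\in\{2,\ldots,W\}}$ with ${H^{q-1}\le M(\beta)\le H^q}$. We call~$q$ the \textit{level} of~$t$. With ${Q=H^q}$ we have ${M(\beta)\ge Q^{1/2}}$, and so
\begin{equation}
\label{elevel}
M(\beta)\le Q,\qquad|g(t)-\beta|\le Q^{-E/2}.
\end{equation}
There are fewer than~$W$ levels. It is therefore enough to prove each theorem for the bad points of one fixed level~$q$.

\begin{proof}[Proof of Theorem~\ref{thplane}]
Apply Lemma~\ref{laux} to the set~$\GG$ of the numbers ${u+v\gamma}$ with ${1\le u,v\le N}$. These numbers are distinct, because~$\gamma$ is irrational. By~\eqref{elevel}, we have ${A(z,\beta)=0}$ for each bad point ${a+z/H}$ of level~$q$ and its witness~$\beta$. Factor
$$
A(Z,Y)=A_0(Y)A_1(Z,Y)
$$
over~$\Q$, where~$A_1$ has no non-constant divisor in $\Q[Y]$.

Since ${g'(t_0)\ne0}$, the values of~$g$ at two distinct points of the grid differ by ${\gg1/H}$. For large~$H$ this exceeds $2Q^{-E/2}$, so distinct bad points of level~$q$ have distinct witnesses. Consequently, at most~$e$ of them satisfy ${A_0(\beta)=0}$. The others satisfy ${A_1(z,\beta)=0}$.

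We claim that there is a non-zero ${R\in\Q[Z,Z']}$, of total degree at most $2De$, such that for all ${z,z',y\in\C}$,
\begin{equation}
\label{eres}
A_1(z,y)=A_1(z',y)=0\quad\Longrightarrow\quad R(z,z')=0.
\end{equation}
If~$A_1$ does not involve~$Y$, take ${R:=A_1(Z)}$. Otherwise take
$$
R:=\Res_Y\bigl(A_1(Z,Y),A_1(Z',Y)\bigr).
$$
The degree bound and~\eqref{eres} are standard properties of the resultant. If~$R$ were zero, then by Gauss's lemma $A_1(Z,Y)$ and $A_1(Z',Y)$ would have a common factor in $\Q[Z,Z',Y]$ of positive degree in~$Y$. A factor of the first polynomial does not involve~$Z'$, and a factor of the second does not involve~$Z$. So the common factor would lie in $\Q[Y]$, contrary to the choice of~$A_1$. The claim follows.

Now let ${A_1(u+v\gamma,\beta)=0}$ with ${u,v\in\Z}$ and ${\beta\in\Alg_k}$. Since ${d>k}$, we have ${\gamma\notin\Q(\beta)}$. Hence some automorphism of~$\bar\Q$ fixes~$\beta$ and sends~$\gamma$ to a conjugate ${\gamma'\ne\gamma}$. Applying it, we get ${A_1(u+v\gamma',\beta)=0}$. By~\eqref{eres}, the pair $(u,v)$ is a zero of
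$$
\prod_{\gamma'\ne\gamma}R(X_1+\gamma X_2,\ X_1+\gamma'X_2),
$$
where the product runs over the other conjugates of~$\gamma$. Each factor comes from~$R$ by an invertible linear substitution. So the product is a non-zero polynomial of degree at most $2Ded$, and it has at most $2DedN$ zeros in $\{1,\ldots,N\}^2$.

Altogether there are at most ${(e+2Ded)N}$ bad points of level~$q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thline}]
Apply Lemma~\ref{laux} with ${d=1}$ and ${\GG=\{1,\ldots,N\}}$. Then ${e=2k+1}$, and the coefficients of~$A$ are bounded by~$H^{4q}$. Put ${\sigma:=24kq}$, so that ${Q^{-E/2}=H^{-\sigma}}$. We show that, for small~$\eps$, there are at most ${D+e\sigma}$ bad points of level~$q$.

Suppose that there are more, along a sequence of pairs $(H,a)$ with ${H\to\infty}$ and ${a\to t_0}$. If ${a+u/H}$ is such a point and~$\beta$ is its witness, then ${A(u,\beta)=0}$ and ${|P_{a,\sigma}(u/H)-\beta|\ll H^{-\sigma}}$. Thus the polynomial
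\begin{equation}
\label{ecomp}
A\bigl(Z,P_{a,\sigma}(Z/H)\bigr),
\end{equation}
which has degree at most ${D+e\sigma}$, is $O(H^{4q-\sigma})$ at more than ${D+e\sigma}$ points of $\{1,\ldots,N\}$. By Lagrange interpolation, all its coefficients are $O(H^{4q-\sigma})$.

Passing to a subsequence, we may assume that ${b:=\deg_ZA}$ is constant. Let~$\lambda$ be the largest absolute value of a coefficient of $A(HV,Y)$, and put
$$
A^*(V,Y):=\lambda^{-1}A(HV,Y).
$$
Since~$A$ has integer coefficients, ${\lambda\ge H^b}$. This has two consequences:
\begin{itemize}
\item
the coefficient of $V^rY^j$ in~$A^*$ is $O(H^{r-b+4q})$;
\item
by the estimate for~\eqref{ecomp}, the coefficient of~$V^r$ in $A^*(V,P_{a,\sigma}(V))$ is $O(H^{r-b+4q-\sigma})$.
\end{itemize}
Along a further subsequence, $A^*$ converges to a non-zero ${A_\infty\in\R[V,Y]}$. By the first estimate, only powers~$V^r$ with ${b-4q\le r\le b}$ occur in~$A_\infty$. Therefore
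$$
A_\infty=V^{\max\{0,b-4q\}}F(V,Y),\qquad F\ne0,\quad\deg_VF\le4q,\quad\deg_YF\le e.
$$
By the second estimate, $A_\infty(V,P_{t_0,\sigma}(V))$ is divisible by $V^{b+\sigma-4q}$. Hence $F(V,P_{t_0,\sigma}(V))$ is divisible by $V^{\sigma-4q}$.

Since ${g(t_0+V)=P_{t_0,\sigma}(V)+O(|V|^{\sigma+1})}$, the function ${F(t-t_0,g(t))}$ vanishes at~$t_0$ to order at least
$$
\sigma-4q\ge20kq\ge(4q+1)(2k+2)=(4q+1)(e+1).
$$
This contradicts~\eqref{eindep}.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

Let~$\Omega_i$ be the domain of~$f_i$. Since~$f_i$ is locally injective, it takes algebraic values at only countably many points. Let ${\Sigma\subset I}$ be any countable set containing all these points, for all~$i$. It suffices to find one point ${\xi\notin\Sigma}$ with the required properties.

Call ${x\in I}$ \textit{typical} if ${x\notin\Sigma}$, if~$x$ lies in every~$\Omega_i$, and if
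\begin{enumerate}
\item[(T1)]
for all $i$ and~$k$ there is ${c>0}$ such that ${|f_i(x)-\beta|\ge cM(\beta)^{-k-2}}$ for all ${\beta\in\Alg_k}$;
\item[(T2)]
$f_i$ and~$f_j$ are independent at~$x$ whenever ${\CC_i\ne\CC_j}$.
\end{enumerate}
Almost every ${x\in I}$ is typical. For (T1), this follows from~\eqref{etail} and the Borel--Cantelli lemma, because the preimage of a null set under~$f_i$ is null. If all the classes are equal to~$S$, any typical point will do. We assume from now on that this is not the case.

We list the upper and lower bounds for the exponents that have to be achieved. A pair $(i,k)$, with ${k\ge1}$, is \textit{controlled} if ${\CC_i\in\{S,T\}}$, or if ${\CC_i=U_m}$ and ${k<m}$. For a controlled pair, set
$$
E(i,k):=
\begin{cases}
48k,&\text{if $\CC_i=S$},\\
96k^4,&\text{if $\CC_i=T$},\\
24m^3,&\text{if $\CC_i=U_m$}.
\end{cases}
$$
In all cases ${E(i,k)\ge48k\ge2k+4}$. A \textit{task} is a triple $(j,n,w)$ of positive integers of one of two kinds:
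\begin{itemize}
\item
${\CC_j=T}$, the number ${n\ge2}$ is a power of~$2$, and ${w=n^2}$;
\item
${\CC_j=U_n}$, and~$w$ is arbitrary.
\end{itemize}

The next proposition performs one task while keeping finitely many pairs under control. Note that the exponent in~\eqref{elower} does not depend on the task.

\begin{proposition}
\label{prstep}
Let~$x_0$ be a typical point, $\Pi$ a finite set of controlled pairs, and $(j,n,w)$ a task. There is ${c>0}$ with the following property. For every ${\eta>0}$ there are a typical point~$x$ with ${|x-x_0|<\eta}$ and a real ${\alpha\in\Alg_n}$ such that
\begin{align}
\label{eupper}
|f_j(x)-\alpha|&<\eta M(\alpha)^{-w},\\
\label{elower}
|f_i(x)-\beta|&\ge cM(\beta)^{-E(i,k)-k-2}\qquad\bigl((i,k)\in\Pi,\ \beta\in\Alg_k\bigr).
\end{align}
\end{proposition}

\begin{proof}
Use ${t=f_j(x)}$ as a coordinate near~$x_0$. Put ${t_0:=f_j(x_0)}$ and ${g_i:=f_i\circ f_j^{-1}}$, where $f_j^{-1}$ is the local inverse. The finitely many~$g_i$ occurring in~$\Pi$ are smooth, with non-vanishing derivatives, on a compact interval centered at~$t_0$. By (T1), there is ${c_0\in(0,1]}$ such that
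\begin{equation}
\label{estart}
|g_i(t_0)-\beta|\ge c_0M(\beta)^{-k-2}\qquad\bigl((i,k)\in\Pi,\ \beta\in\Alg_k\bigr).
\end{equation}
We will take ${c:=c_0/8}$. Fix a positive integer~$L$ with ${L\ge2k+5}$ for all ${(i,k)\in\Pi}$, and set
$$
W:=L(nw+1),\qquad\rho:=2^{1/n}.
$$

Each ${(i,k)\in\Pi}$ falls into exactly one of three cases.
\begin{enumerate}
\item[(a)]
${\CC_i\ne\CC_j}$. By (T2), the functions~$t$ and $g_i(t)$ are independent at~$t_0$. So Theorem~\ref{thline} applies to~$g_i$.

\item[(b)]
${\CC_i=\CC_j}$ and ${k<n}$. If this class is~$U_n$, put ${d:=n}$. If it is~$T$, let~$d$ be the least power of~$2$ exceeding~$k$; then ${d\mid n}$ and ${d\le2k}$. In both situations ${\gamma:=\rho^{n/d}}$ is one of ${\rho,\ldots,\rho^{n-1}}$ and has degree ${d>k}$. So Theorem~\ref{thplane} applies to~$g_i$ and~$\gamma$, and ${24d^2k\le E(i,k)}$.

\item[(c)]
${\CC_i=\CC_j=T}$ and ${k\ge n}$. Then ${W=L(n^3+1)\le2Lk^3}$, and therefore
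\begin{equation}
\label{ecasec}
\frac W{E(i,k)}\le\frac L{48k}\le\frac L{2k+5}.
\end{equation}
\end{enumerate}
Choose an integer~$N$ larger than the sum of the constants~$C$ that Theorems~\ref{thplane} and~\ref{thline} attach to the pairs in cases (a) and~(b). Put
$$
\GG:=\bigl\{u_0+u_1\rho+\cdots+u_{n-1}\rho^{n-1}:\ u_0,\ldots,u_{n-1}\in\{1,\ldots,N\}\bigr\}.
$$
This set has~$N^n$ elements. All these data are now fixed, and we let ${H\to\infty}$.

\medskip\noindent
\textit{Placing the grid.}
By~\eqref{estart}, we may apply Lemma~\ref{lpert} at~$t_0$, for each ${(i,k)\in\Pi}$, with ${E=k+2}$ and ${\delta=(1+\max\GG)/H}$. The union of the exceptional sets has measure $o(1/H)$. Its translates by the numbers $-z/H$, where ${z\in\GG}$, cannot cover an interval of length $2/H$. So there is~$t'$ with ${|t'-t_0|\le1/H}$ such that
$$
|g_i(t'+z/H)-\beta|\ge\frac{c_0}2M(\beta)^{-2k-4}
$$
for all ${z\in\GG}$, ${(i,k)\in\Pi}$ and ${\beta\in\Alg_k}$.

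Choose ${r\in H^{-L}\Z}$ with ${|r-t'|\le H^{-L}}$. Replacing~$t'$ by~$r$ changes the left-hand side by $O(H^{-L})$. If ${M(\beta)\le H^{L/(2k+5)}}$, then ${M(\beta)^{-2k-4}\ge H^{1-L}}$. Hence, for large~$H$ and for all ${z\in\GG}$, ${(i,k)\in\Pi}$ and ${\beta\in\Alg_k}$,
\begin{equation}
\label{esmall}
|g_i(r+z/H)-\beta|\ge\frac{c_0}4M(\beta)^{-2k-4}\qquad\text{if }M(\beta)\le H^{L/(2k+5)}.
\end{equation}
This range includes all~$\beta$ with ${M(\beta)\le H}$.

\medskip\noindent
\textit{Choosing a point of the grid.}
For a pair in case~(a), split the grid ${r+H^{-1}\GG}$ into $N^{n-1}$ rows by fixing all coordinates except~$u_0$. The base points of the rows tend to~$t_0$. By Theorem~\ref{thline}, each row contains at most~$C$ points that are $48k$-bad for~$g_i$. For a pair in case~(b), split the grid into $N^{n-2}$ planes by fixing all coordinates except $u_0$ and~$u_{n/d}$. By Theorem~\ref{thplane}, each plane contains at most $CN$ points that are $24d^2k$-bad for~$g_i$.

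Thus each of these pairs excludes at most $CN^{n-1}$ points. By the choice of~$N$, some point ${\alpha=r+z/H}$ is not excluded by any pair. We claim that, for every ${(i,k)\in\Pi}$ and ${\beta\in\Alg_k}$,
\begin{equation}
\label{ealpha}
|g_i(\alpha)-\beta|\ge\frac{c_0}4M(\beta)^{-E(i,k)}\qquad\text{if }M(\beta)\le H^{W/E(i,k)}.
\end{equation}
In cases (a) and~(b), this follows from~\eqref{esmall} when ${M(\beta)\le H}$, and from the choice of~$\alpha$ when ${H\le M(\beta)\le H^W}$. In case~(c), it follows from \eqref{ecasec} and~\eqref{esmall}.

The number~$\alpha$ lies in $\Q(\rho)$, its conjugates are $O(1)$, and $H^L\alpha$ is an algebraic integer. Hence ${\alpha\in\Alg_n}$ and
\begin{equation}
\label{emalpha}
M(\alpha)\ll H^{Ln}.
\end{equation}

\medskip\noindent
\textit{Returning to a typical point.}
By~\eqref{ealpha}, we may apply Lemma~\ref{lpert} at~$\alpha$, for each ${(i,k)\in\Pi}$, with ${E=E(i,k)}$ and ${\delta=H^{-W}}$. The exceptional sets have total measure $o(\delta)$. So, for large~$H$, there is ${t\in[\alpha-\delta,\alpha+\delta]}$ outside all of them such that ${x:=f_j^{-1}(t)}$ is typical. This~$x$ satisfies~\eqref{elower} with ${c=c_0/8}$. By~\eqref{emalpha},
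$$
|f_j(x)-\alpha|\,M(\alpha)^w\ll H^{-W+Lnw}=H^{-L}.
$$
Also ${|x-x_0|\ll1/H}$. Taking~$H$ large in terms of~$\eta$ completes the proof.
\end{proof}

We now deduce the theorem. Enumerate the controlled pairs, and let $\Pi_\nu$ consist of the first~$\nu$ of them (or of all of them, if there are fewer). Choose a sequence of tasks in which every task occurs infinitely often. Write ${\Sigma=\{\sigma_1,\sigma_2,\ldots\}}$.

We construct compact intervals ${I\supset I_0\supset I_1\supset\cdots}$, typical points~$x_\nu$ in the interior of~$I_\nu$, and one constant ${c_{i,k}\in(0,1]}$ for each controlled pair, so that the following holds for ${\nu\ge1}$.
\begin{enumerate}
\item[(i)]
For all ${(i,k)\in\Pi_\nu}$ and ${\beta\in\Alg_k}$,
\begin{equation}
\label{einv}
|f_i(x_\nu)-\beta|>c_{i,k}M(\beta)^{-E(i,k)-k-3}.
\end{equation}

\item[(ii)]
The interval~$I_\nu$ has length at most $1/\nu$, does not contain~$\sigma_\nu$, and lies in~$\Omega_i$ for ${i\le\nu}$.

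\item[(iii)]
If the $\nu$th task is $(j,n,w)$, then ${I_\nu\subset\Omega_j}$, and there is a real ${\alpha_\nu\in\Alg_n}$ with ${|f_j(x)-\alpha_\nu|<\nu^{-1}M(\alpha_\nu)^{-w}}$ for all ${x\in I_\nu}$.
\end{enumerate}
Start with any typical~$x_0$ and any compact interval ${I_0\subset I}$ around it.

At stage~$\nu$, apply Proposition~\ref{prstep} to $x_{\nu-1}$, to $\Pi_{\nu-1}$ and to the $\nu$th task. It gives a constant~$c$ that does not depend on~$\eta$. For a small ${\eta\le1/\nu}$, let $x_\nu$ and~$\alpha_\nu$ be the point and the algebraic number it provides.

Let ${(i,k)\in\Pi_{\nu-1}}$. If ${M(\beta)>1/c}$, then~\eqref{einv} follows from~\eqref{elower}, because ${c_{i,k}\le1}$. There are only finitely many other ${\beta\in\Alg_k}$. For them the strict inequality~\eqref{einv} holds at $x_{\nu-1}$, hence also at~$x_\nu$ if~$\eta$ is small enough. For small~$\eta$, the point~$x_\nu$ is also interior to $I_{\nu-1}$. If $\Pi_\nu$ contains a new pair $(i,k)$, property (T1) at~$x_\nu$ lets us choose $c_{i,k}$ so that~\eqref{einv} holds for it. This gives~(i). By~\eqref{eupper} and continuity, any sufficiently short interval~$I_\nu$ around~$x_\nu$ satisfies (ii) and~(iii).

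Let~$\xi$ be the common point of the~$I_\nu$. By~(ii), it lies in every~$\Omega_i$ and outside~$\Sigma$. So all the numbers $f_i(\xi)$ are transcendental. Letting ${\nu\to\infty}$ in~\eqref{einv}, we obtain
\begin{equation}
\label{efinalup}
\omega_k(f_i(\xi))\le E(i,k)+k+3\qquad\text{for every controlled pair }(i,k).
\end{equation}
Now fix a task $(j,n,w)$. By~(iii), the numbers~$\alpha_\nu$ attached to its occurrences converge to the transcendental number $f_j(\xi)$. So infinitely many of them are distinct, and
\begin{equation}
\label{efinallow}
\omega_n(f_j(\xi))\ge w\qquad\text{for every task }(j,n,w).
\end{equation}

It remains to read off the class of $f_i(\xi)$ from \eqref{efinalup} and~\eqref{efinallow}. If ${\CC_i=S}$, then ${\omega_k\le49k+3}$ for all~$k$. If ${\CC_i=T}$, then ${\omega_k\le100k^4}$ for all~$k$, while ${\omega_n\ge n^2}$ for ${n=2,4,8,\ldots}$. If ${\CC_i=U_m}$, then ${\omega_k<\infty}$ for ${k<m}$, while ${\omega_m=\infty}$. In each case ${f_i(\xi)\in\CC_i}$. \qed

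\section{Proof of Theorems~\ref{thsum} and~\ref{thfield}}

Let ${\theta\in\R}$. Apply Theorem~\ref{thmain} on ${I=(1,2)}$, with ${\CC_1=\CC_2=T}$, to the functions~$x$ and ${\theta-x}$. We obtain $T$-numbers~$\xi$ and ${\theta-\xi}$ with sum~$\theta$. If ${\theta\ne0}$, the functions $x$ and $\theta/x$ give two $T$-numbers with product~$\theta$. This proves Theorem~\ref{thsum}.

\bigskip

For Theorem~\ref{thfield}, call a real closed subfield of~$\R$ a \textit{$\CC$-field} if its transcendental elements lie in~$\CC$. The real algebraic numbers form a $\CC$-field. We show that every countable $\CC$-field~$F$ lies in a strictly larger countable $\CC$-field.

Let ${P\in F[X,Y]}$ be irreducible, of positive degree in both variables, and let ${\ell\ge1}$. The polynomial~$P$ is coprime to $\partial_XP$ and to $\partial_YP$, so it has only finitely many common zeros with their product. Remove from~$\R$ the $X$-coordinates of these zeros, and also the zeros of the leading coefficient of~$P$ with respect to~$Y$. On the remaining open set, the number of real roots of $P(x,Y)$ is locally constant. Each of these roots is an analytic function of~$x$ with non-zero derivative.

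On this set, let $f_{P,\ell}(x)$ be the $\ell$th smallest real root if there are at least~$\ell$ real roots, and put ${f_{P,\ell}(x):=x}$ otherwise. The functions $f_{P,\ell}$ form a countable family of admissible functions on~$\R$. By Theorem~\ref{thmain}, there is ${\xi\notin F}$ such that every $f_{P,\ell}(\xi)$ is defined and lies in~$\CC$.

Let~$F'$ be the field of real numbers algebraic over $F(\xi)$. It is countable and real closed. Let ${y\in F'\smallsetminus F}$, and choose an irreducible ${P\in F[X,Y]}$ with ${P(\xi,y)=0}$. Since~$F$ is real closed, both~$\xi$ and~$y$ are transcendental over~$F$. So~$P$ has positive degree in both variables, and ${y=f_{P,\ell}(\xi)\in\CC}$ for some~$\ell$. Thus~$F'$ is a $\CC$-field.

Iterate this construction over the countable ordinals, taking unions at limit ordinals. The union of the resulting strictly increasing chain is an uncountable $\CC$-field. \qed

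\section{Proof of Proposition~\ref{prfinite}}

Lelis, Moreira and Silva~\cite{LMS26} use a series of bump functions to construct $C^r$ functions mapping~$\Q$ into itself with polynomially bounded denominators. We apply the same device to algebraic numbers of degree at most~$m$.

List the elements of ${\Alg_m\cap(0,1)}$ as $\alpha_1,\alpha_2,\ldots$, so that ${M_j:=M(\alpha_j)}$ is non-decreasing. By~\eqref{esep},
\begin{equation}
\label{edelta}
|\alpha_j-\alpha_\ell|\ge\delta_j:=2^{-m^2}M_j^{-2m}\qquad(\ell<j).
\end{equation}
Fix a $C^\infty$ function~$\varphi$ with ${\varphi(0)=1}$ and ${\varphi(x)=0}$ for ${|x|\ge1}$. For a small ${\eps>0}$, put ${q_j:=\lceil\eps^{-1}\delta_j^{-r}M_j^{m+2}\rceil}$ and
$$
f(x):=x+\sum_{j\ge1}c_j\,\varphi\Bigl(\frac{x-\alpha_j}{\delta_j}\Bigr),\qquad0\le c_j<1/q_j.
$$
The $j$th term has $C^r$ norm $O(\eps M_j^{-m-2})$. By~\eqref{etail}, the function~$f$ is of class~$C^r$, and ${1/2\le f'\le2}$ if~$\eps$ is small enough.

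By~\eqref{edelta}, the terms of index greater than~$j$ vanish at~$\alpha_j$. So we can choose $c_1,c_2,\ldots$ in turn so that ${f(\alpha_j)\in q_j^{-1}\Z}$ for all~$j$.

Let ${\xi\in U_m\cap(0,1)}$ and ${w>2m}$. There are infinitely many ${\beta\in\Alg_m}$ with ${|\xi-\beta|\le M(\beta)^{-w}}$. Applying~\eqref{esep} to $\beta$ and~$\bar\beta$, we see that all but finitely many of them are real. Hence
$$
0<|f(\xi)-f(\alpha_j)|\le2M_j^{-w}
$$
for infinitely many~$j$. The rational number $f(\alpha_j)$ has denominator at most ${q_j\ll M_j^{2mr+m+2}}$. Since~$w$ is arbitrary, $f(\xi)$ is a Liouville number. \qed

\end{document}
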